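\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PoA}{\mathrm{PoA}}

\title{The Price of Anarchy in Bilateral Network Formation\\ when One or Many Links Are Destroyed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ players who form a network bilaterally at link cost $\alpha>0$. An adversary then destroys $k$ links chosen uniformly at random, and each player pays for the expected number of players she can no longer reach. For $k=1$, Kliemann (2013) bounded the price of anarchy by $7+o(1)$ if $\alpha>\frac12$. Very small $\alpha$ and all $k\ge2$ were left open.

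We prove that the price of anarchy is $O(k)$ for every $\alpha>0$ and every $k<n/2$. In the worst case over $\alpha$, this is tight up to a constant factor whenever $k\le n^{1-\varepsilon}$. For $k=1$ we find the exact constants. The price of anarchy is less than $3$ for all $n$ and $\alpha$, and $3$ is best possible. For each fixed $\alpha$ we determine its limit as $n\to\infty$. In the range $\alpha>\frac12$, the best constant in place of $7$ is $1+4/(12\ln2-5)=2.2056\ldots$
\end{abstract}

\section{Network Formation Games}

Let $V$ be a set of $n\ge3$ players, also called vertices. Under \emph{bilateral link formation} (BLF), every player requests links to other players, pays $\alpha>0$ per request, and obtains the links that both endpoints have requested. Unanswered requests occur neither in optima nor in equilibria. We therefore identify a strategy profile with the simple graph $G=(V,E)$ that it builds, and we write $m=|E|$. Given an indirect cost $I_v(G)$, the cost of player $v$ and the \emph{social cost} are
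\[
C_v(G)=\alpha\deg_G(v)+I_v(G),\qquad C(G)=\sum_{v\in V}C_v(G).
\]
The minimum social cost is denoted $\OPT$.

A graph is \emph{pairwise stable} (PS) if
\begin{enumerate}
\item[(a)] no player strictly lowers her cost by removing one of her links, and
\item[(b)] adding any missing link strictly raises the cost of at least one of its endpoints.
\end{enumerate}
It is a \emph{pairwise Nash equilibrium} (PNE) if in addition no player strictly lowers her cost by removing several of her links at once. The \emph{price of anarchy} $\PoA$ is the maximum of $C(G)/\OPT$ over all equilibria $G$. Our upper bounds hold for all PS graphs and our lower bounds are attained by PNE, so every result applies to both concepts.

\section{Adversary Model}

Fix an integer $k$ with $1\le k<n/2$. Given a connected graph $G$, the \emph{simple-minded adversary} destroys a set $F$ chosen uniformly from the $k$-element subsets of $E$. Let $K(v)$ be the vertex set of the component of $v$ in $G-F$. We call $u$ and $v$ \emph{separated}, and write $u\not\sim v$, if $K(u)\ne K(v)$. Put $d(u,v)=\Pr(u\not\sim v)$. The indirect cost is the \emph{disconnection cost}
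\[
I_v=I_v(G)=\sum_{u\in V}d(u,v)=n-\Ex|K(v)|.
\]
If $G$ is disconnected, it is $\infty$ for all players. Hence optima are connected, and by (b) so are PS graphs. Summing over ordered pairs, we have
\[
C(G)=2m\alpha+D,\qquad D=\sum_{v}I_v=\sum_{u,v}d(u,v).
\]
We call $2m\alpha$ the \emph{total building cost}. The term $D$ is the expected \emph{total separation}.

For $k=1$ this is the model of~\cite{K13}. In that case only bridges matter. The \emph{relevance} of a bridge for $v$ is the number of vertices on the side not containing $v$. With $R_G(v)$ the sum of these relevances, $I_v=R_G(v)/m$.

\section{Previous and Related Work}

Pairwise stability is due to Jackson and Wolinsky~\cite{JW}. The price of anarchy in network formation was first studied by Fabrikant et al.~\cite{FLM}, and under BLF by Corbo and Parkes~\cite{CP}. Kliemann introduced the adversary model and, for $k=1$, obtained constant bounds under unilateral link formation~\cite{K11,K12}.

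The closest work is Kliemann's treatment of BLF~\cite{K13}, again for $k=1$. It has a journal version~\cite{K17}; our quotations refer to the arXiv version. Its theorem on the simple-minded adversary states the bound $7+o(1)$ for $\alpha>\frac12$, and the bound $O(1/\sqrt\alpha)$ for $\frac18(1+\frac1{n-1})^2\le\alpha\le\frac12$. Smaller $\alpha$ is left open. The destruction of more than one link is posed as an open problem in both~\cite{K12} and~\cite{K13}. The proofs there rest on the tree formed by the bridges, which does not record larger cuts. The same paper settles the order of the price of anarchy for a second, ``smart'' adversary when $\alpha>2$; we do not treat that adversary.

Later work has changed the game in several ways. Kliemann, Shirazi Sheykhdarabadi and Srivastav~\cite{KSS} study swap equilibria when one link or one vertex is destroyed. Chauhan et al.~\cite{CLMM} charge for distances after one link has failed. Goyal et al.~\cite{GJK} and Doubez, Lenzner and Wunderlich~\cite{DLW} consider a spreading attack on a vertex together with immunization. We know of no earlier bound for $k\ge2$ in the present model, and of no sharp constant for $k=1$.

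\paragraph{Our Contribution.}
We prove the following.
\begin{itemize}
\item For all $k<n/2$ and all $\alpha>0$, we have $\PoA\le212k$ (Theorem~\ref{thm:k}). For suitable $\alpha$ it is $\Omega(k)$ if $k\le n^{1-\varepsilon}$ with $\varepsilon>0$ fixed, and $\Omega(k/\log n)$ in general (Theorem~\ref{thm:klower}).
\item For $k=1$, we have $\PoA<3$ for all $n$ and $\alpha$, and no smaller constant works (Theorem~\ref{thm:three}).
\item For $k=1$, $\alpha n\to\infty$ and $\alpha=o(n)$, we have $\PoA=1+\mu(\alpha)+o(1)$ for an explicit function $\mu$ that falls from $\frac32$ to $1$ (Theorem~\ref{thm:exact}). This gives the best constant for $\alpha>\frac12$ (Corollary~\ref{cor:half}).
\end{itemize}
The main new tool is Lemma~\ref{lem:key}, which replaces the bridge tree. In any connected graph, it bounds total separation by $2k$ times the total value of direct links to one arbitrary player. We apply it to a player of large disconnection cost. She gains at least as much from each such link as her partner does, so stability bounds the partner's gain.

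From~\cite{K13} we take the idea of bounding the gain from a bypass link, and the observation that a useless link serves only to divert the adversary. The pendant path in Appendix~\ref{app:chain} is also modelled on an example there. Proposition~\ref{prop:sparse} is a standard count (compare~\cite{BK}), and Lemma~\ref{lem:cactus} uses a simple case of the cactus representation of cuts~\cite{DKL}. We include proofs of what we need from both.

\paragraph{Open Problems.}
For $k$ close to $n/2$, a logarithmic factor remains between our bounds. For $k\ge2$ we have not optimized constants, and we do not prove that an equilibrium exists for every $\alpha$. Adversaries that choose several links according to the damage they cause remain to be studied.

\paragraph{Technical Note.}
Constants hidden in $O$ and $\Omega$ are absolute, except for a dependence on $\varepsilon$ where it appears. The notation $o(\cdot)$ refers to $n\to\infty$, where $\alpha$ may depend on $n$. An upper bound on $\PoA$ is a statement about every PS graph and does not presuppose that one exists.

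\section{Optima and Equilibria}

Since optima are connected, $\OPT\ge2(n-1)\alpha$ for every $k$. For $k=1$ we use two results from~\cite{K13}. First, $\OPT=2n\alpha$ if $\alpha\le n-1$ (Appendix~A there). Second, every PS graph is a PNE, because cost is convex (Theorem~1 there).

Let $E_j$ be the set of links whose endpoints can be separated by removing at most $j$ links.

\begin{proposition}\label{prop:sparse}
A nonempty set $X\subseteq V$ spans at most $j(|X|-1)$ links of $E_j$.
\end{proposition}
\begin{proof}
We use induction on $|X|$. If $X$ spans a link of $E_j$, then some cut of at most $j$ links splits $X$ into nonempty sets $X_1$ and $X_2$. Thus $X$ spans at most $j(|X_1|-1)+j(|X_2|-1)+j$ links of $E_j$.
\end{proof}

The value to $u$ of an indestructible link to $w$ is
\[
b(u,w)=\Ex\bigl[\,|K(w)|\cdot\mathbf 1_{u\not\sim w}\bigr]\ \ge\ d(u,w).
\]
Since $|K(u)|=|K(w)|$ unless $u\not\sim w$, we have
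\begin{equation}\label{eq:order}
b(w,u)-b(u,w)=\Ex|K(u)|-\Ex|K(w)|=I_w-I_u .
\end{equation}
Put $\beta=\alpha(m+1)/(m+1-k)$. As $m+1\ge n>2k$, we have $\beta<2\alpha$.

\begin{proposition}\label{prop:ps}
Let $G$ be PS.
\begin{enumerate}
\item[(i)] If $\{u,w\}\notin E_k$ and $I_u\le I_w$, then $b(u,w)<\beta$. In particular, $d(u,w)<\beta$ whenever $\{u,w\}\notin E_k$.
\item[(ii)] If $v$ is an endpoint of a link in $E\setminus E_{k+1}$, then $I_v\ge\alpha(m-k)/k$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) If $u=w$ or $\{u,w\}\in E\setminus E_k$, then $b(u,w)=0$. So let $e=\{u,w\}$ be a missing link. In $G+e$, it survives with probability $1-\frac{k}{m+1}=\alpha/\beta$. Given that it survives, $F$ is a uniform $k$-subset of $E$, and the expected loss of $u$ is $I_u-b(u,w)$. Given that it is destroyed, the rest of $F$ is a uniform $(k-1)$-subset of $E$, and her expected loss is at most $I_u$. Hence
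\[
I_u(G)-I_u(G+e)\ge\frac{\alpha}{\beta}\,b(u,w),
\]
and the same holds with $u$ and $w$ exchanged. If $b(u,w)\ge\beta$, then $b(w,u)\ge\beta$ by~\eqref{eq:order}. Adding $e$ would then raise the cost of neither endpoint, contradicting (b).

(ii) Let $e$ be the link. For every $k$-subset $F$ of $E\setminus\{e\}$, the graphs $G-F$ and $G-F-e$ have the same components. Conditioning on $e\notin F$ gives $I_v(G)\ge(1-\frac km)\,I_v(G-e)$. By (a), we get $\alpha\le I_v(G-e)-I_v(G)\le\frac{k}{m-k}\,I_v(G)$.
\end{proof}

\section{Simple-Minded Adversary: Many Links}

\subsection{Bounding Total Separation}

We first show that a connected graph keeps a fair share of its vertices together.

\begin{proposition}\label{prop:survive}
Let $w$ be a vertex of a connected graph with $s$ vertices. If a uniformly random set of $j$ links is removed, then the expected size of the component of $w$ is at least $s/(j+1)$.
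\end{proposition}
\begin{proof}
The claim is trivial for $j\ge s-1$, so let $j<s-1$. Let $m'\ge s-1$ be the number of links. List the vertices as $w=v_0,\dots,v_{s-1}$ in order of distance from $w$. Then $v_i$ is joined to $w$ by a path of at most $i$ links. For $i\le s-1-j$, this path survives with probability at least
\[
\prod_{t=0}^{j-1}\Bigl(1-\frac{i}{m'-t}\Bigr)\ge\prod_{t=0}^{j-1}\Bigl(1-\frac{i}{s-1-t}\Bigr)=\binom{s-1-i}{j}\Big/\binom{s-1}{j}.
\]
Summing over these $i$ gives $\binom{s}{j+1}\big/\binom{s-1}{j}=s/(j+1)$.
\end{proof}

The next lemma does not assume stability.

\begin{lemma}\label{lem:key}
For every connected graph $G$, every $w\in V$ and every $U\subseteq V$,
\[
\sum_{u,v\in U}d(u,v)\le2k\sum_{u\in U}b(u,w).
\]
\end{lemma}
\begin{proof}
For each $u$ we define a random set $B_u$. If $w\in K(u)$, let $B_u=\emptyset$. Otherwise, delete the vertices of $K(u)$ from the \emph{intact} graph $G$, and let $B_u$ be the vertex set of the component of $w$ in what remains.

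Suppose $u\not\sim v$. Take a shortest path in $G$ from $w$ to $K(u)\cup K(v)$, possibly of length $0$. If it ends in $K(v)$, then it avoids $K(u)$. As $K(v)$ is connected and disjoint from $K(u)$, it follows that $v\in B_u$. Likewise, if the path ends in $K(u)$, then $u\in B_v$. So $U$ contains at most $2\sum_{u\in U}|B_u|$ separated ordered pairs.

It remains to show $\Ex|B_u|\le k\,b(u,w)$. Fix a possible value $A$ of $K(u)$ with $w\notin A$. It determines the value $B$ of $B_u$. Let $E'$ be the set of links with both endpoints in $B$. The event $K(u)=A$ depends only on the links that touch $A$, and none of them lies in $E'$. Condition on this event and on the set $F\setminus E'$. Then $F\cap E'$ is a uniform subset of $E'$ of the fixed size $j=k-|F\setminus E'|$.

Every link leaving $B$ ends in $A$ and is therefore destroyed. There is at least one such link, so $j\le k-1$. Moreover, $K(w)$ is the component of $w$ in $(B,E'\setminus F)$. By Proposition~\ref{prop:survive}, the conditional expectation of $|K(w)|$ is at least $|B|/k$. Averaging gives $b(u,w)\ge\Ex|B_u|/k$.
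\end{proof}

Proposition~\ref{prop:ps}(i) says nothing about pairs that are already joined by a link of $E_k$. We therefore apply the lemma to a player who has few such links.

\begin{lemma}\label{lem:D}
In a PS graph, $D\le256\,kn\alpha$.
\end{lemma}
\begin{proof}
Let $W$ be the set of vertices incident with at most $16k$ links of $E_k$. Consider any $F$ and any component $K$ of $G-F$. At most $k(|K|-1)$ links of $E_k$ have both endpoints in $K$, by Proposition~\ref{prop:sparse}, and at most $k$ links leave $K$. So the $E_k$-degrees in $K$ sum to less than $2k|K|$, which implies $|K\cap W|\ge\frac78|K|$. Summing over pairs of distinct components and taking expectations, we obtain
\begin{equation}\label{eq:W}
\tfrac{49}{64}\,D\le\sum_{u,v\in W}d(u,v).
\end{equation}

Choose $w\in W$ with maximum $I_w$. Let $N=\{u:\{u,w\}\in E_k\}$, so that $|N|\le16k$, and let $U=W\setminus N$. Each ordered pair on the right of~\eqref{eq:W} belongs to at least one of three groups.
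\begin{itemize}
\item \emph{Both vertices lie in $U$.} By Proposition~\ref{prop:ps}(i), $b(u,w)<\beta$ for all $u\in U$. By Lemma~\ref{lem:key}, these pairs contribute at most $2kn\beta$.
\item \emph{The pair meets $N$ and is not a link.} There are at most $32kn$ such pairs. By Proposition~\ref{prop:ps}(i), they contribute at most $32kn\beta$.
\item \emph{The pair is a link.} Let $p$ be the probability that $G-F$ is disconnected. Adjacent vertices can be separated only if their link is in $F$, so these pairs contribute at most $2kp$. A disconnected graph has at least $2(n-1)$ separated ordered pairs, so $D\ge2(n-1)p$. The contribution is thus at most $kD/(n-1)\le D/2$.
\end{itemize}
Hence $\frac{17}{64}D\le34kn\beta$, that is, $D\le128kn\beta\le256kn\alpha$.
\end{proof}

\subsection{Bounding Total Building Cost}

\begin{lemma}\label{lem:m}
A PS graph has at most $13kn$ links.
\end{lemma}
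\begin{proof}
Assume $m>13kn$, so that $m-k>12kn$. Let $z$ be the number of players incident with a link of $E\setminus E_{k+1}$. Proposition~\ref{prop:ps}(ii) and Lemma~\ref{lem:D} give
\[
z\le\frac{kD}{\alpha(m-k)}\le\frac{256k^2n}{12kn}=\frac{64k}{3}.
\]
Both endpoints of each such link are among these players, so $|E\setminus E_{k+1}|\le zn/2$. By Proposition~\ref{prop:sparse}, $m\le(k+1)n+\frac{32}{3}kn<13kn$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:k}
Let $1\le k<n/2$ and $\alpha>0$. If the simple-minded adversary destroys $k$ links, then the price of anarchy under BLF, for PS or PNE, is at most $212k$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:D} and~\ref{lem:m}, a PS graph has social cost at most $282kn\alpha$. On the other hand, $\OPT\ge2(n-1)\alpha\ge\frac43n\alpha$.
\end{proof}

\begin{remark}
The bound $O(k)$ also holds for Nash equilibria under unilateral link formation, where each link is bought by one owner without her partner's consent.
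\end{remark}
\begin{proof}
The proof of Proposition~\ref{prop:ps} gives (i) with non-strict inequalities, and (ii) for the owner of the link. Lemma~\ref{lem:D} follows as before. In Lemma~\ref{lem:m}, let $z$ count the owners. Then $m>18kn$ would give $z\le\frac{256}{17}k$ and $m\le2kn+zn<18kn$. So the social cost $m\alpha+D$ is at most $274kn\alpha$, while an optimum costs at least $(n-1)\alpha$.
\end{proof}

\subsection{Lower Bound}

\begin{theorem}\label{thm:klower}
Let $1\le k<n/2$, and let $t\ge6$ be an integer with $k\le n^{1-1/t}$. For $\alpha=4n/(k+1)$, the price of anarchy for PNE and PS is at least $k/(24t)$.
\end{theorem}

For $k\le n^{1-\varepsilon}$ one may take $t=\max\{6,\lceil1/\varepsilon\rceil\}$, so the worst case over $\alpha$ is then $\Theta(k)$. The choice $t=\max\{6,\lceil\log_2n\rceil\}$ is always admissible.

\begin{proof}
If $M$ links are listed in a fixed order, then the $k$ destroyed ones split the others into $k+1$ possibly empty runs of equal expected length. So in any fixed sequence of distinct links, the expected number of survivors before the first destroyed link is at most $(M-k)/(k+1)$.

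Let $G$ be the path on $n$ vertices. Removing links disconnects it. If a link $\{v,x\}$ is added, then $K(v)$ is covered by the surviving stretches of the path to the left and right of $v$ and of $x$. Hence $\Ex|K(v)|\le2+4(n-k)/(k+1)$ in the new graph. Since $|K(v)|\ge1$ always, $v$ gains at most $1+4(n-k)/(k+1)<\alpha$. So $G$ is a PNE.

The claim is now trivial for $k\le24t$. Let $k>24t$, so that $n>2t$. In $G$ we have $\Ex|K(v)|\le1+2(n-1-k)/(k+1)\le n/2$, and so $C(G)\ge n^2/2$.

For comparison, take the complete bipartite graph $K_{t,n-t}$, which has $M\ge tn/2$ links. Any two of its vertices are joined by $t$ link-disjoint paths of length at most $3$. To separate them, the adversary must hit every one of these paths. This has probability at most $3^t(k/M)^t\le(k/n)^t\le1/n$. Hence
\[
\OPT\le2tn\alpha+n\le3tn\alpha=\frac{12tn^2}{k+1},
\]
and the claim follows.
\end{proof}

\section{Simple-Minded Adversary: One Link}

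Throughout this section $k=1$, so $\beta=\alpha(m+1)/m$.

\subsection{Bounding Total Separation}

\begin{lemma}\label{lem:one}
Let $G$ be PS, with any $\alpha>0$. Then
\begin{enumerate}
\item[(i)] $D<2n\alpha$;
\item[(ii)] $E=E_2$, and hence $m\le2(n-1)$;
\item[(iii)] $I_v\le2\sqrt{2\alpha(m+1)}$ for every $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $w\in V$ with maximum $I_w$. We claim that $b(u,w)<\beta$ for all $u$. By Proposition~\ref{prop:ps}(i), we need only consider the case that $\{u,w\}$ is a bridge. Then $m\,b(u,w)$ is the size of $w$'s side and $m\,b(w,u)$ is the size of $u$'s side. By~\eqref{eq:order}, $u$'s side is at least as large as $w$'s. As $n\ge3$, it contains a vertex $u'\ne u$. This vertex is not adjacent to $w$, and so $b(u,w)\le b(u',w)<\beta$.

(i) Lemma~\ref{lem:key} with $U=V$ gives $D<2(n-1)\beta$. Since $m\ge n-1$, we have $(n-1)\beta\le n\alpha$.

(ii) Suppose $v$ is an endpoint of a link outside $E_2$. By Menger's theorem, the endpoints of this link are joined by three link-disjoint paths. So $m\ge n$, and $v$ has three neighbors via non-bridges. They have the same disconnection cost as $v$. Proposition~\ref{prop:ps}(ii) gives $D\ge4\alpha(m-1)\ge2n\alpha$, contradicting (i). The bound on $m$ follows from Proposition~\ref{prop:sparse}.

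(iii) Suppose that $j$ bridges separate $u$ from $w$. Their sides containing $w$ are strictly nested, so $j^2/2\le1+\dots+j\le m\,b(u,w)<\alpha(m+1)$. Hence $d(u,w)=j/m<\sqrt{2\alpha(m+1)}/m$ for every $u$. Now use $d(u,v)\le d(u,w)+d(v,w)$ and sum over the $n-1\le m$ vertices $u\ne v$.
\end{proof}

\begin{theorem}\label{thm:three}
If the simple-minded adversary destroys one link, then the price of anarchy for PS or PNE is less than $3$ for all $n\ge3$ and all $\alpha>0$. For $n\ge5$ and $\alpha=1/(2n-6)$, it is at least $3-7/n$.
\end{theorem}
\begin{proof}
Let $G$ be PS. If $\alpha\le n-1$, then Lemma~\ref{lem:one} gives $C(G)<6n\alpha=3\,\OPT$. If $\alpha>n-1$, then $D\le n(n-1)<2(n-1)\alpha$, and so $C(G)<6(n-1)\alpha\le3\,\OPT$.

For the lower bound, attach one leaf to a vertex of $K_{2,n-3}$. Then $m=2n-5$ and $\alpha=1/(m-1)$. Each player other than the leaf has disconnection cost $1/m<\alpha$, so any new link raises her cost. Every missing link has such an endpoint. Removing a link of $K_{2,n-3}$ creates a second bridge, so it raises the disconnection cost of each endpoint by at least $\frac2{m-1}-\frac1m>\alpha$. Removing the leaf's link disconnects the graph. Thus the graph is PS, and hence a PNE. As $D=2(n-1)/m$, its ratio to the optimum is
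\[
\frac mn+\frac{(n-1)(m-1)}{nm}=3-\frac6n-\frac{n-1}{nm}\ge3-\frac7n.\qedhere
\]
\end{proof}

\subsection{Bounding Total Building Cost}

The last example has very cheap links. When $\alpha n$ is large, stable graphs are sparser, and we now determine by how much. For $y,s>0$ define
\[
\varphi(y)=\frac1{\max\{2,\ 2\lceil1/y\rceil-1\}},\qquad g(s)=\frac1s\int_0^s\varphi(y)\,dy .
\]
Both functions are nondecreasing with values in $(0,\frac12]$, and $g$ is continuous. From $s\,g(s)-\theta s\,g(\theta s)\le(1-\theta)s/2$ we get
\begin{equation}\label{eq:lip}
g(s)\le g(\theta s)+\frac{1-\theta}2\qquad(0<\theta\le1).
\end{equation}
Let $\mu=\mu(\alpha)$ be the unique solution in $[1,\frac32]$ of
\begin{equation}\label{eq:mu}
\mu=1+g\Bigl(\frac1{2\alpha\mu}\Bigr).
\end{equation}
It exists and is unique because the right side is continuous, is nonincreasing in $\mu$, and lies in $(1,\frac32]$. The function $\mu(\alpha)$ is continuous and nonincreasing. It tends to $\frac32$ as $\alpha\to0$ and to $1$ as $\alpha\to\infty$.

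For a non-bridge $e$ with endpoint $v$, put $\Delta(e,v)=R_{G-e}(v)-R_G(v)$. The bridges of $G$ keep their sides in $G-e$, so $\Delta(e,v)$ is the total relevance for $v$ of the newly created bridges. We have
\begin{equation}\label{eq:sell}
I_v(G-e)-I_v(G)=\frac{\Delta(e,v)+I_v(G)}{m-1}.
\end{equation}

\begin{lemma}\label{lem:cactus}
Let $G$ be connected with $E=E_2$, and let $T>1$. Suppose that $\Delta(e,v)\ge T$ for every non-bridge $e$ and both of its endpoints $v$. Then, with $T'=T-T^{2/3}$,
\[
\frac mn\le1+g\Bigl(\frac n{2T'}\Bigr)+\frac5{T^{1/3}}.
\]
\end{lemma}
\begin{proof}
\emph{Reduction to cycles.} Call two players equivalent if they cannot be separated by removing at most two links. Identify each class to a single \emph{node}, and call the resulting multigraph $Q$. It has $m$ links, and it has no loops since $E=E_2$. Cuts with at most two links split no class, so $G$ and $Q$ have the same such cuts. In particular, no two nodes of $Q$ are joined by three link-disjoint paths. Each block of $Q$ is therefore a bridge or a cycle, where cycles of length $2$ are allowed. The number of cycles is $m-|V(Q)|+1\ge m-n+1$.

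Deleting the links of a cycle $Z$ of length $\ell$ splits $Q$ into $\ell$ \emph{parts}. Let $s_0,\dots,s_{\ell-1}$ be their numbers of players, in cyclic order. If one link of $Z$ is removed from $G$, then the new bridges are exactly the other links of $Z$. Apply the hypothesis to the two links of $Z$ at part $0$, each with its endpoint in that part. This gives
\begin{equation}\label{eq:two}
\sum_{i=1}^{\ell-1}(\ell-i)\,s_i\ge T\qquad\text{and}\qquad\sum_{i=1}^{\ell-1}i\,s_i\ge T.
\end{equation}

\emph{A forest of cycles.} Form the tree in which each node of $Q$ is adjacent to the blocks containing it. Weight each node by its number of players. Root this tree at a centroid, so that every subtree below the root has weight at most $n/2$. If the root is a cycle, we disregard that cycle.

Every other cycle $Z$ has a node as its parent, which we call the \emph{top} of $Z$. Number the parts of $Z$ so that the top lies in part $0$. Then $x(Z)=s_1+\dots+s_{\ell-1}$ is the weight below $Z$, so $x(Z)\le n/2$. Arrange these cycles in a forest $\mathcal F$, where the parent of a cycle is the nearest such cycle above it. Put
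\[
y(Z)=x(Z)-\sum_{Z'\text{ child of }Z}x(Z').
\]
Then $\sum_Zy(Z)\le n$. Also $y(Z)\ge\ell-1$, since $y(Z)$ counts the players in all nodes of $Z$ other than the top.

For a leaf $Z$ of $\mathcal F$, we have $x(Z)=y(Z)$. Adding the inequalities~\eqref{eq:two} gives $2T\le\ell\,y(Z)\le2y(Z)^2$. So the number $q$ of leaves is at most $n/\sqrt T$.

Call $Z$ \emph{regular} if it has exactly one child, is the only child of its parent in $\mathcal F$, and satisfies $y(Z)\le T^{1/3}$. Roots of $\mathcal F$ are not regular. In a forest with $q$ leaves, at most $q$ members have several children, and at most $2q$ members are roots or have a sibling. So at most $4q+n/T^{1/3}\le5n/T^{1/3}$ members of $\mathcal F$ are not regular.

\emph{Regular cycles are long.} Let $Z$ be regular, with child $Z'$, and write $y=y(Z)$ and $x'=x(Z')$. We first show $y\ge2$. Otherwise $\ell=2$, and the lower node of $Z$ is a single player. Since $G$ is simple, the top then contains at least two players. They are joined by three link-disjoint paths, so each of them is incident with at least three non-bridges. As $Q$ has no loops, the top lies on at least three cycles, and it is the top of at least two of them. Thus $Z$ is a root of $\mathcal F$ or has a sibling, a contradiction.

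The $x'$ players below $Z'$ all lie in a single part $i$ of $Z$. By~\eqref{eq:two},
\[
T\le\min\{i,\ell-i\}\,x'+(\ell-1)\,y\le\lfloor\ell/2\rfloor\,x'+T^{2/3}.
\]
Hence $y\ge\ell-1\ge2\lceil T'/x'\rceil-1$. Together with $y\ge2$, this says $y\,\varphi(x'/T')\ge1$.

\emph{Counting regular cycles.} Let $\Phi(x)=\int_0^x\varphi(t/T')\,dt$. We have just shown that $\Phi(x(Z))\ge\Phi(x(Z'))+1$ for regular $Z$. The function $\Phi$ is increasing and convex with $\Phi(0)=0$, and hence superadditive. By induction, the subtree of $\mathcal F$ at any $Z$ contains at most $\Phi(x(Z))$ regular cycles. By convexity, this is at most $\frac{2x(Z)}n\Phi(n/2)$. Summing over the roots of $\mathcal F$, we find at most $2\Phi(n/2)=n\,g(n/(2T'))$ regular cycles. Adding the non-regular cycles and the disregarded one,
\[
m-n+1\le n\,g\Bigl(\frac n{2T'}\Bigr)+\frac{5n}{T^{1/3}}+1.\qedhere
\]
\end{proof}

A single graph attains this bound and Lemma~\ref{lem:one}(i) simultaneously, up to lower-order terms. The construction is given in Appendix~\ref{app:chain}.

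\begin{proposition}\label{prop:chain}
If $\alpha n\to\infty$ and $\alpha=o(n)$, then for large $n$ there is a PS graph with $m\ge(\mu(\alpha)-o(1))\,n$ and $D\ge(2-o(1))\,n\alpha$.
\end{proposition}

\begin{theorem}\label{thm:exact}
Let the simple-minded adversary destroy one link, and let $\alpha n\to\infty$. Then, for PS or PNE,
\[
\PoA\le1+\mu(\alpha)+o(1).
\]
If also $\alpha=o(n)$, then $\PoA=1+\mu(\alpha)+o(1)$. In particular, for every fixed $\alpha>0$ the price of anarchy converges to $1+\mu(\alpha)$.
\end{theorem}
\begin{proof}
Let $G$ be PS and write $\mu=\mu(\alpha)$. By (a), \eqref{eq:sell} and Lemma~\ref{lem:one}(ii) and (iii), the hypotheses of Lemma~\ref{lem:cactus} hold for large $n$ with
\[
T=\alpha(m-1)-2\sqrt{2\alpha(m+1)}=(1-o(1))\,\alpha m\to\infty.
\]
If $m\ge\mu n$, then $T'\ge(1-o(1))\,\alpha\mu n$. By~\eqref{eq:lip} and~\eqref{eq:mu}, we then have $g(n/(2T'))\le\mu-1+o(1)$. So $m\le(\mu+o(1))\,n$ in any case. With Lemma~\ref{lem:one}(i),
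\[
\frac{C(G)}{\OPT}\le\frac{2m\alpha+2n\alpha}{2(n-1)\alpha}\le1+\mu+o(1).
\]
The lower bound follows from Proposition~\ref{prop:chain}, since $\OPT=2n\alpha$ for $\alpha\le n-1$.
\end{proof}

\begin{corollary}\label{cor:half}
For $k=1$,
\[
\lim_{n\to\infty}\ \sup_{\alpha>1/2}\PoA=1+\frac4{12\ln2-5}=2.2056\ldots
\]
\end{corollary}
\begin{proof}
Theorem~\ref{thm:exact} applies to every sequence $\alpha(n)>\frac12$, and $\mu$ is continuous and nonincreasing. So the limit is $1+\mu$ with $\mu=\mu(\frac12)$. We have
\[
\int_0^1\varphi(y)\,dy=\sum_{j\ge1}\frac1{j(j+1)(2j+1)}=3-4\ln2,
\]
and $\varphi=\frac13$ on $[\frac12,1)$. Since $1/\mu\in[\frac23,1]$, equation~\eqref{eq:mu} reads $\mu=1+\mu\bigl(3-4\ln2-\frac13(1-\frac1\mu)\bigr)$. Its solution is $\mu=4/(12\ln2-5)$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:chain}}\label{app:chain}

The graph consists of a central cycle carrying two chains of cycles and one pendant path. The chains supply the building cost, and the path supplies the separation.

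\paragraph{Parameters.}
Write $\mu=\mu(\alpha)$, $T=\alpha(\mu n+2)$ and $r=\lceil\sqrt{2T}\rceil$. Then $r\to\infty$ and $r=o(n)$. Define integers
\[
x_0=r,\qquad x_{i+1}=x_i+\frac1{\varphi(x_i/T)}.
\]
Each increment is at least $2$ and at most $\max\{2,\,2T/r+1\}\le r+1$. Let $J$ be the largest index with $x_J\le n/2-r$. It exists for large $n$, and $x_J>n/2-2r-1$.

Since $\varphi$ is nondecreasing, the integral of $\varphi(t/T)$ over $[x_i,x_{i+1}]$ lies between
\[
1\qquad\text{and}\qquad1+(r+1)\bigl(\varphi(x_{i+1}/T)-\varphi(x_i/T)\bigr).
\]
Sum over $i<J$. The differences telescope, and $[x_0,x_J]$ covers all of $[0,n/2]$ except for length $O(r)$. Hence
\[
\frac n2\,g\Bigl(\frac n{2T}\Bigr)-O(r)\le J\le\frac n2\,g\Bigl(\frac n{2T}\Bigr).
\]
Put $m=n+2J+2$. By~\eqref{eq:lip} and~\eqref{eq:mu}, we get $(\mu-o(1))\,n\le m\le\mu n+2$. In particular, $\alpha m\le T$. Let $h$ be the largest integer such that $H=h(h+1)/2$ is less than $\alpha m$. Then $h<r$, and $H\ge\alpha m-(h+1)=(1-o(1))\,\alpha m$.

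\paragraph{Construction.}
A \emph{chain} starts with a cycle $Z_0$ of length $r+1$ and a vertex $a_0$ on it. For $i=1,\dots,J$, add a cycle $Z_i$ of length
\[
\ell_i=x_i-x_{i-1}+1=\max\{3,\ 2\lceil T/x_{i-1}\rceil\}
\]
that passes through $a_{i-1}$ and otherwise uses new vertices. Choose $a_i$ on $Z_i$ at distance $\lfloor\ell_i/2\rfloor$ from $a_{i-1}$. Together, $Z_0,\dots,Z_i$ have $x_i+1$ vertices.

Take a central cycle of length $n-2x_J-h\ge r+1$. Take two chains, and identify their vertices $a_J$ with two vertices of the central cycle. Finally, attach a path $(p_0,p_1,\dots,p_h)$ whose first vertex $p_0$ lies on the central cycle. The resulting graph has $n$ vertices and $2J+3$ link-disjoint cycles, so it has $m$ links. Its bridges are the links of the path. Therefore
\[
D=\frac2m\sum_{j=1}^hj\,(n-j)\ge\frac{2(n-h)H}m=(2-o(1))\,n\alpha.
\]

\paragraph{No link is removed.}
Removing a bridge causes infinite cost. For every other link $e$ with endpoint $v$, it suffices by~\eqref{eq:sell} to show $\Delta(e,v)\ge T$. If $e$ lies on the central cycle or on a copy of $Z_0$, then $\Delta(e,v)\ge1+\dots+r\ge T$.

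Now let $e$ lie on a copy of $Z_i$ with $i\ge1$. Of the two arcs between $a_{i-1}$ and $a_i$, take the one avoiding $e$. It has at least $\lfloor\ell_i/2\rfloor\ge T/x_{i-1}$ links, and each becomes a bridge in $G-e$. Such a bridge has at least $x_{i-1}$ vertices on the side of $a_{i-1}$, and at least $n-x_i\ge x_{i-1}$ on the other side. So $\Delta(e,v)\ge T$.

\paragraph{No link is added.}
Every player outside $\{p_1,\dots,p_h\}$ has disconnection cost $H/m<\alpha$, so any new link raises her cost. It remains to consider a link $\{p_i,p_j\}$ with $1\le i<j\le h$. Put $H_i=(h-i)(h-i+1)/2$, so that $H_i\le H-i$. Then $R=R_G(p_i)$ satisfies $R\le in+H$, and the new link lowers it by at most $H_i$. As $n\le m$, the disconnection cost of $p_i$ falls by at most
\[
\frac Rm-\frac{R-H_i}{m+1}=\frac{R/m+H_i}{m+1}\le\frac{(i+H/m)+(H-i)}{m+1}=\frac Hm<\alpha .
\]
So the link raises the cost of $p_i$, and the graph is PS.\qed

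\end{document}
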